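\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\opT}{\mathfrak{T}}
\newcommand{\CG}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\IC}{\mathbf{C}}
\newcommand{\IF}{\mathbf{F}}
\newcommand{\IZ}{\mathbf{Z}}
\newcommand{\IQ}{\mathbf{Q}}
\DeclareMathOperator{\IE}{\mathbf{E}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Lamplighter groups over free products]{Lamplighter Groups over Free Products and Two Conjectures of Lehner and Wagner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the von Neumann dimension of the kernel of weighted switch-walk-switch operators on $\CG_m\wr G$, for every $m\ge2$ and every free product $G$ of finite groups and copies of $\IZ$ with bipartite Cayley graph. It is always algebraic. If $G$ is not virtually cyclic, it is irrational for all but finitely many $m$, and for all $m$ in the case of the adjacency operator of a free group or a free power of $\IZ_{4j+2}$. This proves two conjectures of Lehner and Wagner. In a non-bipartite example the dimension is $8/\pi-2$.
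\end{abstract}
\maketitle

\section{Introduction}

When Atiyah \cite{At} defined $L^2$-Betti numbers in 1976, he left open whether they are always rational. The problem can be phrased without geometry, see \cite{Lu}. An element of the group ring of a discrete group $\Gamma$ acts on $\ell_2(\Gamma)$ by convolution. If $\Pi$ is the orthogonal projection onto its kernel, then $\langle\Pi\delta_e,\delta_e\rangle$ is the \emph{von Neumann dimension} of the kernel. One asks which numbers arise in this way from elements of $\IQ\Gamma$, or from matrices over $\IQ\Gamma$.

Lamplighter groups entered the subject through \cite{GZ,DS}. Austin \cite{Au} proved that irrational dimensions exist, and explicit examples followed in \cite{Gr1,PSZ}. Grabowski \cite{Gr2} and Ara and Claramunt \cite{AC} obtained transcendental values already from $\CG_2\wr\IZ$, where $\CG_m$ denotes the cyclic group of order $m$. The operators in these examples are designed for the purpose.

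Lehner and Wagner \cite{LW} showed that the standard switch-walk-switch operator on $\CG_m\wr\IF_d$ is itself an example. For $d\ge2$ and $m>2d-1$ they computed its kernel dimension and found an irrational algebraic number. They also showed that the dimension is algebraic for $\CG_m\wr(\IZ_6*\IZ_6)$, $m\ge3$, and conjectured that
\begin{enumerate}
\item[(a)] it is irrational for $\IZ_6*\IZ_6$ and all $m\ge 3$;
\item[(b)] it is algebraic for every free product of cyclic groups $\IZ_{4j+2}$.
\end{enumerate}
They added that in case (b) it is probably irrational as well. Their method is a summation over finite percolation clusters and needs the percolation to be subcritical. For free groups and the remaining $m$, the value of the dimension can be read off from the formula of Bordenave, Lelarge and Salez \cite[Theorem~2]{BLS} for Galton--Watson trees.

In the present paper we prove (a) and (b) for all $m\ge2$, including the supercritical values. Statement (b) comes from a formula which allows arbitrary finite factors and arbitrary weights, as long as the Cayley graph is bipartite, and we show by an example that this last condition cannot be dropped. We prove irrationality for all $m\ge 2$ for nonabelian free groups and for free powers of $\IZ_{4j+2}$ other than $\IZ_2*\IZ_2$. For the other free products which are not virtually cyclic we prove it with at most finitely many exceptional $m$; we have not been able to exclude these exceptions.

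Our recursion extends the division of rooted trees into two types in \cite{LW}. The resulting maximum over fixed points has the form familiar from the cavity method, as in \cite{BLS,CO}. The idea of computing the dimension of an eigenspace on a tree from its support occurs in the work of Aomoto \cite{Ao} and Salez \cite{Sa}.

Section~\ref{sec:lamp} recalls the link with percolation and ends with the statements of the results. The formula is proved in Section~\ref{sec:mark}. Sections~\ref{sec:int} and~\ref{sec:powers} deal with irrationality, and Section~\ref{sec:odd} contains the transcendental example.

\section{Lamplighter groups, percolation, and free products}\label{sec:lamp}

\subsection{Lamplighter operators and percolation}
Let $\opT=\sum_{s\in S}a_ss\in\IC G$ be selfadjoint, with support $S\not\ni e$ generating $G\neq\{e\}$. We regard $\opT$ as the weighted adjacency matrix of the Cayley graph, with entry $a_s$ at $(v,vs)$. Let $E\in\IQ[\CG_m\wr G]$ be the average of the elements of the lamp group at $e$. The \emph{lamplighter operator} is $\tilde\opT=E\opT E$.

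Throughout, $m\ge2$, $p=1/m$ and $q=1-p$. Declare the vertices \emph{open} independently with probability $p$, and \emph{closed} otherwise. Let $\opT_\omega$ arise from $\opT$ by replacing the rows and columns of closed vertices by zero. The connected components of open vertices are the \emph{clusters}. They are almost surely finite below the critical parameter $p_c$, in particular if $m\ge\abs S$.

\begin{theorem}[\cite{LNW}]\label{thm:LNW}
The spectral measure of $\tilde\opT$ is the expected spectral measure of $\opT_\omega$ at $\delta_e$. If all clusters are almost surely finite, then
\begin{equation}\label{eq:clusters}
\dim\ker\tilde\opT=q+\sum_F\frac{\dim\ker\opT_F}{\abs F}\,p^{\abs F}q^{\abs{dF}},
\end{equation}
where $F$ runs over the finite connected sets containing $e$, $dF$ is the outer vertex boundary and $\opT_F$ is the principal submatrix on $F$.
\end{theorem}

Positivity of the weights is not needed here. For both measures, a moment of positive order is a sum over closed walks, each contributing the product of its weights times $p^{\,\#\text{visited vertices}}$. Formula \eqref{eq:clusters} follows by averaging over the position of the root in its cluster.

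We define the number $D$ by
$$\dim\ker\tilde\opT=1-2p+D.$$
The vector $\delta_e$ lies in $\ker\opT_\omega$ if $e$ is closed, and also if $e$ is open and isolated. Since moreover $\tilde\opT\ne0$, we have $q<\dim\ker\tilde\opT<1$, that is,
\begin{equation}\label{eq:range}
1<mD<2,\qquad\text{and in particular}\quad 0<D<1.
\end{equation}

\subsection{Bipartite free products}
Let $G=G_1*\dots*G_n$ with nontrivial finite groups $G_i$, and let $\opT=\opT_1+\dots+\opT_n$. We call $(G,\opT)$ a \emph{bipartite free product} if each $\opT_i\in\IC G_i$ is selfadjoint, its support $S_i$ generates $G_i$, and the Cayley graph of $(G_i,S_i)$ is bipartite. The elements of $G$ are then \emph{even} or \emph{odd} according to their word length. We also admit factors $\IZ=\langle t\rangle$ with the operator $t+t^{-1}$. Each of these is to be replaced by two factors $\IZ_2$, which does not change the Cayley graph.

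Write $\abs{G_i}=2h_i$. Let $M_i$ be the $h_i\times h_i$ submatrix of $\opT_i$ whose columns are the even and whose rows are the odd elements of $G_i$. Keep each column with probability $x$ and each row with probability $x'$, independently, and let $h_i\,r_i(x,x')$ be the expected rank of what remains. Put
$$g_i(x,x')=x+x'-r_i(x,x')\in\tfrac1{h_i}\IZ[x,x'].$$
Translation by an odd element shows that $g_i$ is symmetric. Consider the system
\begin{equation}\label{eq:system}
x_i=p\prod_{j\ne i}y_j,\quad x_i'=p\prod_{j\ne i}y_j',\quad
y_i=\frac{\partial g_i}{\partial x}(x_i,x_i'),\quad y_i'=\frac{\partial g_i}{\partial x'}(x_i,x_i')
\end{equation}
for $1\le i\le n$. For a solution, $w=x_iy_i$ and $w'=x_i'y_i'$ do not depend on $i$, and we set
$$\Psi=\sum_{i=1}^n g_i(x_i,x_i')-(n-1)(w+w').$$
We can now state the results.

\begin{theorem}\label{thm:formula}
For every bipartite free product and every $m\ge2$,
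$$\dim\ker\tilde\opT=1-2p+\max\Psi,$$
where the maximum is taken over the solutions of \eqref{eq:system} in $[0,1]^{4n}$. This number is algebraic.
\end{theorem}

\begin{theorem}\label{thm:irr}
Let $(G,\opT)$ be a bipartite free product, with $G$ not virtually cyclic.
\begin{enumerate}
\item There is an explicit integer $N$ such that $\dim\ker\tilde\opT$ is irrational whenever $p<p_c$ and $m\ge2N$. It depends only on which pairs $(G_i,\opT_i)$ occur, and not on how often they occur.
\item If $G=\IF_d$, or $G=\IZ_{2h}*\dots*\IZ_{2h}$ with $h$ odd, and $\opT$ is the adjacency operator for the canonical generators, then $\dim\ker\tilde\opT$ is irrational for every $m\ge2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:trans}
Let $G=\IZ_3*\IZ_3=\langle a\rangle*\langle b\rangle$ and $\opT=a+a^{-1}-b-b^{-1}$. Then $\dim\ker\tilde\opT$ is transcendental for every $m\ge2$. For $m=2$ it equals $8/\pi-2$.
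\end{theorem}

\begin{remark}
For $\IF_d$ the formula becomes
$$D=\max\bigl\{x+x'+(2d-2)xx' : x,x'\in[0,1],\ mx=(1-x')^{2d-1},\ mx'=(1-x)^{2d-1}\bigr\},$$
see Section~\ref{sec:int}. The solution with $x=x'$ gives the expression of \cite{LW}, with $\tau(p)=1/(1-x)$. For small $m$ it need not be the maximiser. For $d=3$ and $m=2$ it gives $0.498\ldots$, whereas the dimension is $0.511\ldots$.

Since $p_c\le1/(n-1)$, Theorem~\ref{thm:irr}(1) leaves only finitely many subcritical pairs $(G,m)$ undecided for any given finite list of factors.
\end{remark}

\section{Blocks, markings, and the dimension formula}\label{sec:mark}

In this section we prove Theorem~\ref{thm:formula}. We first rewrite the equation $\opT_\omega\varphi=0$ as a system of local conditions on a tree.

Call the cosets $vG_i$ \emph{blocks of type $i$}. Joining every vertex $v\in G$ to the $n$ blocks containing it, we obtain a tree. We refer to vertices and blocks together as \emph{nodes}, and to the edges of this tree as \emph{links}. Let $\Lambda$ be the set of links and $\Lambda_a$ the set of links at the node $a$. Define $V_a\subseteq\IC^{\Lambda_a}$ as follows.
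\begin{itemize}
\item At an even vertex, $V_a$ consists of the constant vectors if $a$ is open, and $V_a=0$ if $a$ is closed.
\item At an odd vertex, $V_a$ consists of the vectors with sum zero if $a$ is open, and $V_a=\IC^{\Lambda_a}$ if $a$ is closed.
\item At a block of type $i$, $V_a$ consists of the vectors $(\varphi,M_i\varphi)$, with $\varphi$ on the links to even vertices and $M_i\varphi$ on the links to odd vertices.
\end{itemize}
Let $\CK$ be the space of all $\xi\in\ell_2(\Lambda)$ with $\xi|_{\Lambda_a}\in V_a$ for every $a$. Such a $\xi$ is determined by a square summable function $\varphi$ on the open even vertices. The links at an odd vertex $v$ carry the $n$ summands of $(\opT\varphi)(v)$, so the conditions at the odd vertices say precisely that $\opT_\omega\varphi=0$.

The group $G^+$ of even elements acts freely on $\Lambda$ with $2n$ orbits. For a random closed subspace of $\ell_2(\Lambda)$, equivariant with respect to a measure preserving action of $G^+$, the dimension is $\IE\sum_\lambda\langle\Pi\delta_\lambda,\delta_\lambda\rangle$. Here $\Pi$ is the projection onto the subspace and $\lambda$ runs over orbit representatives. This is the von Neumann dimension over the crossed product algebra. Hence it is monotone, invariant under bounded equivariant isomorphisms, and satisfies
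\begin{equation}\label{eq:modular}
\dim(\mathcal V\cap\mathcal B)=\dim\mathcal V+\dim\mathcal B-\dim\overline{\mathcal V+\mathcal B}.
\end{equation}
The kernel of $\opT_\omega$ is the orthogonal sum of its parts on the closed, the open even and the open odd vertices. Theorem~\ref{thm:LNW} therefore gives $\dim\ker\tilde\opT=q+\dim\CK$, or
\begin{equation}\label{eq:DK}
D=p+\dim\CK.
\end{equation}

\begin{definition}
An \emph{arrow} is an oriented link. Suppose that each arrow is labelled \emph{free} or \emph{tied} at random, the joint law of the labels and the percolation being $G^+$-invariant. A link is \emph{available at $a$} if its arrow pointing to $a$ is free. The labelling is a \emph{marking} if the following holds at every node $a$.
\begin{enumerate}
\item[(M1)] The arrow leaving $a$ along $\lambda$ is free if and only if some vector in $V_a$ is nonzero at $\lambda$ and is supported on $\lambda$ and the links available at $a$.
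\item[(M2)] The labels of the arrows pointing to $a$, and the state of $a$ if it is a vertex, are independent.
\end{enumerate}
The \emph{parameters} of a marking are the following probabilities. On a link between an even vertex and a block of type $i$, the arrow towards the block is free with probability $x_i$ and the opposite arrow with probability $y_i$. For an odd vertex, $x_i'$ and $y_i'$ are the probabilities that the corresponding arrows are \emph{tied}.
\end{definition}

There is a \emph{canonical marking}. Removing a link $\lambda$ splits the tree into two branches. Call the arrow leaving one of them free if there is a square summable function on $\lambda$ and the links of this branch which is nonzero at $\lambda$ and satisfies the conditions at all nodes of the branch. Property (M1) follows by restricting such functions, and conversely by rescaling and gluing finitely many of them. Property (M2) holds because the branches around a node are disjoint.

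\begin{lemma}\label{lem:param}
The parameters of markings are exactly the solutions of \eqref{eq:system} in $[0,1]^{4n}$. If $p<p_c$, there is only one such solution.
\end{lemma}

\begin{proof}
The derivative of the expected rank with respect to $x$ is the sum, over the columns, of the probability that adding this column to the other kept columns raises the rank. These $h_i$ probabilities are equal by translation invariance. Thus $\partial g_i/\partial x$ is the probability that a given column does not raise the rank. The same holds for $\partial g_i/\partial x'$ and rows.

Now consider (M1). An arrow leaving an even vertex is free exactly if the vertex is open and the other incoming arrows are free. An arrow leaving an odd vertex is tied exactly if the vertex is open and the other incoming arrows are tied. At a block, keep the columns with free incoming arrows and the rows with tied incoming arrows. The arrow to an even vertex is free exactly if its column does not raise the rank. The arrow to an odd vertex is tied exactly if its row does not raise the rank. By (M2), these four statements give \eqref{eq:system}.

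Conversely, take a solution and a finite subtree. Choose the states of its vertices and the labels of the arrows entering it independently, with the prescribed probabilities. Then (M1) determines the labels of all arrows starting in the subtree. By \eqref{eq:system}, these laws are consistent when a node is added to the subtree. Kolmogorov's extension theorem yields a marking.

Finally, the label of an arrow leaving a closed vertex depends only on the parity of the vertex. Kept rows and columns belong to open vertices. So, given the percolation, the label of an arrow from a block to $v$ depends only on the arrows coming from those other vertices of the block which can be reached from $v$ through open vertices. If all clusters are finite, tracing (M1) backwards therefore terminates, and the percolation determines the marking.
\end{proof}

The proof also shows that $\partial g_i/\partial x$ has integer coefficients and that $y_i\ge(1-x_i')^{h_i}$. Consequently every solution in the unit cube satisfies
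\begin{equation}\label{eq:positive}
0<x_i,x_i'\le p,\qquad y_i,y_i'>0.
\end{equation}

\begin{lemma}\label{lem:count}
Every marking satisfies $\Psi\le D$. Equality holds for the canonical marking.
\end{lemma}

\begin{proof}
Let $\Lambda^*$ be the set of links which are free in both directions. Let $W_a$ consist of the vectors in $V_a$ supported on the links available at $a$. By (M1) these vectors are supported in $\Lambda^*$. Let $\mathcal V$ and $\mathcal B$ be the orthogonal sums of the $W_a$ over all vertices and over all blocks respectively. Both lie in $\ell_2(\Lambda^*)$, and $\mathcal V\cap\mathcal B\subseteq\CK$. By \eqref{eq:modular},
\begin{equation}\label{eq:lower}
\dim\CK\ge\dim\mathcal V+\dim\mathcal B-\dim\ell_2(\Lambda^*).
\end{equation}
At an even vertex, $\IE\dim W_a=p\prod y_i=w$. At an odd vertex, $\dim W_a$ is the number of available links, lowered by one if this number is positive and the vertex is open. At a block, it is the number of kept columns minus the rank. Hence
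\begin{align*}
\dim\mathcal V&=w+\sum_i(1-y_i')-(p-w'),\\
\dim\mathcal B&=\sum_i\bigl(x_i-r_i(x_i,x_i')\bigr),\\
\dim\ell_2(\Lambda^*)&=\sum_i\bigl(x_iy_i+(1-x_i')(1-y_i')\bigr).
\end{align*}
In the last line we used that the two arrows of a link are independent, by (M1) and (M2). The right hand side of \eqref{eq:lower} is thus $\Psi-p$, and \eqref{eq:DK} gives $\Psi\le D$.

For the canonical marking, a link $\lambda$ belongs to $\Lambda^*$ if and only if some $\xi\in\CK$ has $\xi(\lambda)\ne0$, because functions on the two branches can be rescaled and glued. In particular $\CK=\mathcal V\cap\mathcal B$. It remains to show that $\mathcal V+\mathcal B$ is dense in $\ell_2(\Lambda^*)$.

Let $\eta\in\ell_2(\Lambda^*)$ be orthogonal to every $W_a$, and let $\xi\in\CK$. The function $\xi\bar\eta$ is absolutely summable, and its sum over each $\Lambda_a$ is zero. Add these relations over the nodes on one side of a link $\lambda$, with sign $+$ at vertices and $-$ at blocks. All terms except one cancel, and we get $\xi(\lambda)\bar\eta(\lambda)=0$. As $\xi$ was arbitrary, $\eta=0$.
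\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The formula follows from the two lemmas. The solutions of \eqref{eq:system} are the critical points of the polynomial
$$\Phi=\sum_i\bigl(g_i(x_i,x_i')-x_iy_i-x_i'y_i'\bigr)+p\prod_iy_i+p\prod_iy_i'$$
in $4n$ variables, and $\Phi=\Psi$ at these points. A polynomial is constant on each irreducible component of its complex critical set, so it has finitely many critical values. Since $\Phi$ has rational coefficients, the automorphisms of $\IC$ permute these values. They are therefore algebraic.
\end{proof}

\section{Integrality}\label{sec:int}

By \eqref{eq:range}, a rational $D$ would have a denominator greater than $m/2$. We shall prove irrationality by bounding this denominator. A \emph{place above} a prime $\ell$ means an embedding of the number field at hand into $\overline{\IQ}_\ell$, with the absolute value normalised by $\abs\ell=1/\ell$.

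Let $d_i$ be the degree of $g_i(x,x)$. The polynomial $x\frac{\partial g_i}{\partial x}(x,x)=\frac x2\frac{d}{dx}g_i(x,x)$ has integer coefficients and degree $d_i$. Let $c_i$ be its leading coefficient, and put
$$c=\operatorname{lcm}(c_1,\dots,c_n),\qquad N=c^{\,7\max d_i}\operatorname{lcm}(h_1,\dots,h_n).$$

\begin{proposition}
If $G$ is not virtually cyclic and $p<p_c$, then $ND$ is an algebraic integer.
\end{proposition}

\begin{proof}
We have $r_i(x,x)=\abs{S_i}x^2+O(x^3)$ and $r_i(1,1)\le1$. Hence $d_i\ge2$, with equality only if $G_i=\IZ_2$. Since $n\ge2$ and $G\ne\IZ_2*\IZ_2$, it follows that
$$n-1-\sum_i\frac1{d_i}\ge\frac n{12}.$$
By Lemma~\ref{lem:param} the solution of \eqref{eq:system} in the unit cube is unique. So it satisfies $x_i=x_i'$, and it is algebraic, being the only point of a semialgebraic set defined over $\IQ$. From $w=x_iy_i$ and $mw=\prod y_i$ we get $w^{n-1}=m\prod x_i$.

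Fix a place above a prime and let $R=\max(1,\abs w)$. The equation $w=x_iy_i$ shows that $c_ix_i$ is a root of a monic polynomial of degree $d_i$ whose coefficients are integers, apart from the constant term $-c_i^{d_i-1}w$. Therefore $\abs{cx_i}\le R^{1/d_i}$, and
$$R^{n-1}\le\abs c^{-n}R^{\sum1/d_i}.$$
This gives $R\le\abs c^{-12}$ and $\abs{x_i}\le\abs c^{-7}$. As $D=\sum g_i(x_i,x_i)-2(n-1)w$, we obtain $\abs{ND}\le1$.
\end{proof}

If $m\ge2N$, then $0<ND<1$, and Theorem~\ref{thm:irr}(1) follows. For the second part we need the polynomial of a cycle.

\begin{lemma}\label{lem:cycle}
For the adjacency operator of $\IZ_{2h}$ with $h$ odd,
$$g(x,x')=1-(1-x)(1-x')(1+u+\dots+u^{h-1}),\qquad u=xx'.$$
\end{lemma}

\begin{proof}
For $h=1$ we have $r=u$, as required. For $h\ge3$ the matrix $M$ is the identity plus a cyclic shift of odd order, so it is invertible. It is kept entirely with probability $u^h$. Otherwise the kept vertices form paths, and a path on $j$ vertices contributes $\lfloor j/2\rfloor$ to the rank. If we orient the cycle, the rank is thus the number of vertices in an even position within their path. A given vertex is in position $2j$, $1\le j<h$, with probability $(1-x)u^j$ or $(1-x')u^j$, according to its parity. Hence $r=(2-x-x')(u+\dots+u^{h-1})+u^h$, which is equivalent to the claim.
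\end{proof}

If all factors are equal, the parameters of the canonical marking do not depend on $i$. With $k=n-1$ we then have
\begin{equation}\label{eq:equal}
mx=y^k,\qquad mx'=y'^k,\qquad D=ng(x,x')-k(w+w').
\end{equation}

Consider first $h=1$ and $k\ge2$, which includes the free groups $\IF_d$ with $d\geq 2$. Here
$$mx=(1-x')^k,\qquad mx'=(1-x)^k,\qquad D=x+x'+(k-1)xx'.$$
The first two equations express $x^k$ and $x'^k$ as integer polynomials of smaller total degree. Thus $\IZ[x,x']$ is a finitely generated $\IZ$-module and $D$ is an algebraic integer. Since $0<D<1$, it is irrational.

\section{Free powers of a cyclic group}\label{sec:powers}

We complete the proof of Theorem~\ref{thm:irr}(2). Let $h\ge3$ be odd and assume that $D\in\IQ$. The equations \eqref{eq:equal} and the inequalities $0<x,x'\le1/2$ define a nonempty semialgebraic set over $\IQ$. We may therefore take $x$ and $x'$ in a Galois number field. They need not be integral, and we will use the product formula to compensate for this.

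Write
$$u=xx',\qquad P=1+u+\dots+u^{h-1},\qquad \dot P=\frac{dP}{du},\qquad f=(1-x)(1-x')P.$$
By Lemma~\ref{lem:cycle} we have $g=1-f$, and so
\begin{equation}\label{eq:y}
y=(1-x')\bigl(P+(u-x')\dot P\bigr),\qquad w-w'=(x-x')P.
\end{equation}

\subsection{Two factors}
Let $k=1$ and $\sigma=x+x'\le1$. Suppose that $x\ne x'$. Since $w=mx^2$ and $w'=mx'^2$, equation \eqref{eq:y} gives $P=m\sigma=y+y'$. From $(1-x)\dot P\le(1-u)\dot P\le P$ we get $y\ge(1-x')^2P$, and likewise $y'\ge(1-x)^2P$. Hence $(1-x)^2+(1-x')^2\le1$ and $\sigma\ge2-\sqrt2$. On the other hand $2\sigma\le P\le(1-\sigma^2/4)^{-1}$, so $\sigma(4-\sigma^2)\le2$. This is false on $[2-\sqrt2,1]$.

Thus $x=x'$, and
$$mx=y=1-2x+3x^2-\dots+(2h-1)x^{2h-2}-hx^{2h-1}.$$
Let $\ell$ be a prime dividing the denominator of $D$. As $D\in\IZ[x]$, no conjugate of $x$ in $\overline\IQ_\ell$ is integral. But one of the two top coefficients $h$ and $2h-1$ is prime to $\ell$, so by the Newton polygon the equation has at most one nonintegral root. Hence $x$ is rational, and $x=1/z$ with an integer $z\ge2$. The identity $(1+x)^2y=1+x^{2h-1}(h-x-hx^2)$ becomes
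$$m(z+1)^2z^{2h-2}=z^{2h+1}+hz^2-z-h.$$
So $z^{2h-2}$ divides $hz^2-z-h$. This is impossible, because $0<hz^2-z-h<hz^2\le z^{2h-2}$.

\subsection{Three or more factors}
Let $k\ge2$ and $\nu=1+1/k\le3/2$. At every place and every complex embedding,
\begin{equation}\label{eq:absw}
\abs w=\abs m^{1/k}\abs x^\nu,\qquad\abs{w'}=\abs m^{1/k}\abs{x'}^\nu.
\end{equation}
Note that $f\ne0$. We put
\begin{gather*}
L=\frac{u\dot P}P=\sum_{\zeta^h=1,\ \zeta\ne1}\frac u{u-\zeta}=h-1-\frac1{u-1}+\frac h{u^h-1},\\
B=-\frac wf=L+\frac x{x-1},\qquad B'=-\frac{w'}f=L+\frac{x'}{x'-1}.
\end{gather*}
Then $w+w'=1-u^h-f(1+2L)$, and the expression for $D$ in \eqref{eq:equal} can be written in the two forms
\begin{equation}\label{eq:D}
D=1+ku^h+f(2kL-1),\qquad B+B'=\nu\Bigl(1-\frac{1-D/n}f\Bigr).
\end{equation}

\begin{lemma}\label{lem:arch}
Every complex conjugate of $u$ over $\IQ$ has absolute value less than $3$.
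\end{lemma}

\begin{proof}
Since $D$ is rational, $0<D<1$ holds in every embedding. Suppose that $\abs u\ge3$ and, by symmetry, $\abs x\ge\abs{x'}$. For $\abs z\ge r\ge1$, $z\neq1$, the number $z/(z-1)$ has real part at least $r/(r+1)$ and argument at most $\arcsin(1/r)$ in absolute value. Hence $\re L\ge3/2$, $\abs L\le2\re L$ and $\abs{2kL-1}\le2k\abs L$. The first equation in \eqref{eq:D} gives $2k\abs{fL}\ge27k-1\ge26k$, and the second then gives
$$\abs{B+B'}\le\nu\bigl(1+\abs L/13\bigr).$$
If $\abs{x'}\ge1$, then $\re(B+B')\ge\abs L+1$, which contradicts this bound. So $\abs{x'}<1$ and $\abs x>3$.

Now $B$ is a sum of $h$ terms $z/(z-1)$ with $\abs z\ge3$. Therefore $\abs B\ge9/4$, and $\abs B\ge\abs L$ because $L$ and $x/(x-1)$ form an acute angle. By \eqref{eq:absw} we have $\abs{B'/B}\le3^{-\nu}$. Altogether
$$1\le\frac{\abs{B'}+\abs{B+B'}}{\abs B}\le3^{-\nu}+\nu\Bigl(\frac49+\frac1{13}\Bigr).$$
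The right hand side is convex in $\nu$ and less than $0.98$ at $\nu=1$ and at $\nu=3/2$, a contradiction.
\end{proof}

At a place where $u$ is not integral, it is very close to a zero of one of the polynomials
$$Q_1=h^2(u-1)^2-u,\qquad Q_2=(h-1)u-h.$$

\begin{lemma}\label{lem:types}
Every place above a prime $\ell$ is of one of the following kinds.
\begin{enumerate}
\item[(0)] $\abs u\le1$ and $\abs{mD}\le1$.
\item[(1)] $\ell\mid h$, $\abs u=\abs h^{-2}$ and $\abs{Q_1}\le\abs h^{2h-9/2}$.
\item[(2)] $\ell\mid h-1$, $\abs u=\abs{h-1}^{-1}$, $\abs{Q_2}\le\abs{h-1}^{h-1}$ and $\abs{mD}>1$.
\end{enumerate}
If one place above $\ell$ is of kind \textup{(2)}, then all of them are.
\end{lemma}

\begin{proof}
By symmetry let $\abs x\ge\abs{x'}$. If $\abs u\le1$, then $\abs{x'}\le1$, so $\abs y\le1$ by \eqref{eq:y} and $\abs{mx}\le1$. Hence $mf$, $mw$ and $mw'$ are integral, and so is $mD$.

Suppose that $\abs x=\abs{x'}=\rho>1$. Then $\abs f=\rho^{2h}$, and \eqref{eq:absw} gives $\abs B,\abs{B'}\le\rho^{3/2-2h}$. The number
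$$\alpha=\frac{x(1-x')}{(u-1)(x-1)}=h+\frac h{u^h-1}-B$$
satisfies $\abs\alpha=1/\rho$ and $\abs{\alpha-h}\le\rho^{3/2-2h}$. Thus $\abs h=1/\rho$. The same estimates hold for the number $\alpha'$ obtained by exchanging $x$ and $x'$, and $\alpha\alpha'=u/(u-1)^2$. Therefore $\abs{Q_1}=\rho^4\abs{h^2-\alpha\alpha'}\le\rho^{9/2-2h}$.

Finally suppose that $\abs u>1$ and $\abs x>\abs{x'}$. Then $\abs w>\abs{w'}$, so $\abs y=\abs u^{h-1}$ by the second equation in \eqref{eq:y}. It follows that $\abs x\ge\abs y^k\ge\abs u^{2h-2}$, and
\begin{equation}\label{eq:kind2}
\abs{x'}\le\abs u^{3-2h},\qquad\abs f\ge\abs u^{3h-3},\qquad\abs{B'}\le\abs{x'/f}\le\abs u^{6-5h}.
\end{equation}
Hence $\abs L\le\abs u^{-h}$, which means that $\abs{h-1-1/(u-1)}\le\abs u^{-h}$. This gives the claims about $u$ and $Q_2$. By \eqref{eq:D} we have $\abs{mD}=\abs{mf}=\abs{mx}\,\abs u^{h-1}>1$.

The last assertion holds because $mD$ is rational and $h$ is prime to $h-1$.
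\end{proof}

We use the product formula in the following form. If a nonzero element of a number field is bounded by $C_\infty$ in all complex embeddings and by $C_\ell$ at all places above $\ell$, then $C_\infty\prod_\ell C_\ell\ge1$.

\begin{lemma}\label{lem:rational}
If there is a place of kind \textup{(2)}, then $u\in\IQ$.
\end{lemma}

\begin{proof}
Let the place lie above $\ell$, and let a tilde denote the image under a Galois automorphism. Fix any place above $\ell$. Exchanging names within $(x,x')$ and within $(\tilde x,\tilde x')$ if necessary, we may assume that both pairs are in the last case of the previous proof. In particular $\abs u=\abs{\tilde u}$ and $\abs y=\abs{\tilde y}=\abs u^{h-1}$.

Put $\delta=\abs{u-\tilde u}/\abs u$ and $\varepsilon=\abs{x'-\tilde x'}$. By \eqref{eq:y}, $y$ is an integer polynomial in $u$ and $x'$ of degree $h-1$ in $u$, so $\abs{y/\tilde y-1}\le\max(\delta,\varepsilon)$. From $x'=mu/y^k$ we get $\varepsilon\le\abs{x'}\max(\delta,\varepsilon)$, and hence $\varepsilon\le\delta\abs u^{-3}$. The last expression for $L$ shows that $\abs{L-\tilde L}=\delta/\abs u$. Therefore $\abs{B'-\tilde B'}=\delta/\abs u$, and \eqref{eq:kind2} yields
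$$\abs{u-\tilde u}\le\abs u^{8-5h}\le2^{8-5h}.$$
By Lemma~\ref{lem:types}, the bounds for $u-\tilde u$ at the other primes have product at most $h^2(h-1)$. By Lemma~\ref{lem:arch} we may take $C_\infty=6$. Since $6h^2(h-1)<2^{5h-8}$ for $h\ge3$, we conclude that $u=\tilde u$.
\end{proof}

\begin{lemma}\label{lem:notall}
There is no prime above which all places are of kind \textup{(1)}.
\end{lemma}

\begin{proof}
Suppose that $\ell$ is such a prime. Recall that $0<u\le1/4$ in the original embedding, so $Q_1\ne0$. Now $Q_1$ is integral at places of kinds (0) and (1), bounded by $\abs{h-1}^{-2}$ at places of kind (2), and bounded by $16h^2+3$ in the complex embeddings. Hence
$$\ell^{\,2h-9/2}\le(h-1)^2(16h^2+3).$$
For $h=5$ this fails, as $5^{11/2}>6448$. For $h\ge7$ it fails even with $3$ in place of $\ell$: we have $3^{19/2}>28332$, and replacing $h$ by $h+2$ multiplies the left side by $81$ and the right side by less than $4$.

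For $h=\ell=3$ we use instead the nonzero number
$$u-\frac{19}9=\frac{Q_1}{9u}-\frac1u,$$
which is bounded by $3^{-3/2}$ at the places above $3$. If there is no place of kind (2), it is integral at all other primes and $C_\infty=46/9$. Otherwise $u$ is rational, and we may take $C_\infty=19/9$ and $C_2=2$. Both cases contradict the product formula, because $46/9<3^{3/2}$.
\end{proof}

We can now finish the proof. By \eqref{eq:range}, some prime $\ell$ divides the denominator of $mD$. By Lemmas~\ref{lem:types} and~\ref{lem:notall} the places above it are of kind (2), so $u\in\IQ$. The kind of a place then depends only on the prime below it, and Lemma~\ref{lem:notall} excludes kind (1) altogether. Thus $(h-1)u\in\IZ$, and $Q_2$ is an integer with $-h<Q_2<0$. But it is divisible by $\ell^{h-1}>h$. This contradiction proves Theorem~\ref{thm:irr}(2).

\begin{remark}
For factors of different orders, several of the $x_i$ can be nonintegral above the same prime, and their contributions to $D$ might cancel. We do not know how to rule this out.
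\end{remark}

\section{A free product with odd cycles}\label{sec:odd}

We prove Theorem~\ref{thm:trans}. The elements of $G=\IZ_3*\IZ_3$ are the edges of a $3$-regular tree, whose black vertices are the cosets $v\langle a\rangle$ and whose white vertices are the cosets $v\langle b\rangle$. Site percolation on $G$ is bond percolation on this tree. Its clusters are almost surely finite for $p\le1/2$, so \eqref{eq:clusters} applies for all $m\ge2$. A cluster $F$ is the edge set of a finite subtree, and $\abs{dF}=\abs F+3$.

For a function $\varphi$ on $F$, form the sum of $\varphi$ over the edges at each vertex of the subtree. Since $\opT=(1+a+a^2)-(1+b+b^2)$, the value of $\opT_F\varphi$ on an edge is the difference of the sums at its ends. So $\varphi\in\ker\opT_F$ if and only if all vertex sums are equal. Removing leaves one at a time shows that $\varphi$ is determined by its vertex sums. By a dimension count, the only relation between these sums is that the black and the white ones have the same total. Hence $\dim\ker\opT_F$ is $1$ if the subtree has equally many black and white vertices, and $0$ otherwise.

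Mark black and white vertices by $s$ and $t$. The subtrees containing a given edge have the generating function $XY$, where $X=s(1+Y)^2$ and $Y=t(1+X)^2$. The Lagrange--Good formula \cite{Go} gives
\begin{align*}
[s^jt^j]\,XY&=[X^jY^j]\,XY(1+X)^{2j}(1+Y)^{2j}\Bigl(1-\frac{4XY}{(1+X)(1+Y)}\Bigr)\\
&=\binom{2j}{j-1}^2-4\binom{2j-1}{j-2}^2=(2j-1)\,C_j^2,
\end{align*}
where $C_j$ is the $j$th Catalan number. These subtrees have $2j-1$ edges. With $\kappa=4pq$ and $\binom{1/2}{j+1}=(-1)^j2^{-2j-1}C_j$ we obtain
$$\dim\ker\tilde\opT=q+\sum_{j\ge1}C_j^2\,p^{2j-1}q^{2j+2}=q-\frac{q^2}p+\frac{H(\kappa)-1}{4p^3},
\qquad H(\kappa)=\sum_{j\ge0}\binom{1/2}j^2\kappa^{2j}.$$
This is the Gauss--Kummer series for the perimeter of an ellipse. In terms of the complete elliptic integrals $\mathsf K$ and $\mathsf E$ of modulus $\kappa$,
$$H(\kappa)=\frac2\pi\bigl(2\mathsf E-(1-\kappa^2)\mathsf K\bigr)\quad(0<\kappa<1),\qquad H(1)=\frac4\pi.$$
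For $m=2$ we have $\kappa=1$, and the dimension is $8/\pi-2$.

For $m\ge3$ we use Chudnovsky's theorem \cite{Ch} (see also \cite{Wa}): if $\omega$ is a nonzero period of a Weierstrass function with algebraic invariants and $\eta$ is the corresponding quasi-period, then $\pi/\omega$ and $\eta/\omega$ are algebraically independent. For rational $\kappa\in(0,1)$ it applies to $\omega=2\mathsf K$ and $\eta=2\mathsf E-\frac23(2-\kappa^2)\mathsf K$. So $\pi/\mathsf K$ and $\mathsf E/\mathsf K$ are algebraically independent, and $H(\kappa)$ is transcendental. This proves Theorem~\ref{thm:trans}.

\begin{remark}
The group $\CG_2\wr(\IZ_3*\IZ_3)$ contains $\CG_2^3\wr\IF_2$ with index $3$, and the latter embeds in $\CG_2\wr\IF_2$. By restriction and induction \cite[Chapter~1]{Lu}, the number $24/\pi-6$ is the kernel dimension of a $3\times3$ matrix over the rational group ring of the free lamplighter group $\CG_2\wr\IF_2$.
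\end{remark}

\end{document}
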